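\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{ex}[thm]{Example}
\newcommand{\bdry}{\partial}

\title{A Parity Argument for Incompressible Maps\\ and Dehn Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, by counting double points modulo 2, of Oertel's theorem that a minimal essential map of a surface to a Dehn filling of $M$ restricts to an essential map to $M$. Two examples show that the original minimality hypothesis needs an amendment, which we supply.

\medskip
\noindent{\it Key Words and Phrases:} Dehn filling, incompressible map, branch point, simple loop, 3-manifold.

\medskip
\noindent{\it Mathematics Subject Classification:} 57K30, 57K35.
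\end{abstract}

\section{Introduction and Statements}

Embedded incompressible surfaces, on which the theory of Haken manifolds rests, behave well under Dehn filling. If such a surface in the filled manifold meets the cores of the filling as little as possible, it leaves an essential surface in the unfilled manifold. Outside the Haken class one has to work with maps of surfaces, and one would like the same principle to hold for them.

A map might be called incompressible if it kills no essential loop, or if it kills no essential {\it simple} loop. For closed two-sided surfaces the Simple Loop Conjecture predicts that these conditions agree. Gabai \cite{Gabai} proved its analogue for maps between surfaces, but for 3-manifolds it is known only in special cases; see \cite{Martelli}. Following Oertel \cite{Oertel}, we use simple loops throughout, so nothing below depends on the conjecture.

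Our surfaces and 3-manifolds are compact and oriented. Loops and arcs in a source surface are simple, arcs are properly embedded, and homotopies of arcs fix their ends. A loop is {\it essential} if it bounds no disc. An arc is {\it essential} if it does not cut off a disc, which we then call a {\it half-disc}. Given a map $h\colon(F,\bdry F)\to(X,B)$, an arc in $F$ is {\it peripheral} if its image is homotopic in $X$ to a path in $B$. The map $h$ is {\it essential} if
\begin{enumerate}
\item[(E1)] no essential loop has null-homotopic image ($h$ is {\it incompressible});
\item[(E2)] no essential arc is peripheral ($h$ is {\it $\bdry$-incompressible});
\item[(E3)] no component of $\bdry F$ is null-homotopic in $B$, and if $F$ is a sphere then $h$ is not null-homotopic.
\end{enumerate}

Fix a 3-manifold $M$ and tori $T_1,\dots,T_k\subset\bdry M$. Let $\bar M$ be obtained by attaching a solid torus $R_j=S^1\times D^2$ to each $T_j$. Write $K_j$ for the core of $R_j$, and $K=\bigcup K_j$. For maps to $M$ we always take $B=\bdry M$. Here are two typical consequences of the theorem.

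\begin{proposition}\label{Closed}
Suppose that a closed connected surface $S$ has an essential map to $\bar M$. Then $S$, with finitely many open discs removed, has an essential map to $M$ which embeds each boundary curve with one of the filling slopes.
\end{proposition}

\begin{proposition}\label{Disc}
Suppose that $K_1$ has finite order in $\pi_1(\bar M)$. Then some planar surface has an essential map to $M$ which sends one boundary curve to a curve in $T_1$ that is non-trivial in $R_1$, and embeds each of the others with one of the filling slopes.
\end{proposition}

The first was stated in \cite{Oertel97} and, after Agol found a gap, proved in \cite{Oertel}. The second is a form of a statement proposed by Agol. (The form in \cite{Oertel} also prescribes the class of the first curve in $R_1$, which we do not.) Agol \cite[\S3]{Agol} and Lackenby \cite[Lemmas 2.4, 2.5]{Lackenby} prove related results in which boundary curves may wrap several times around a filling slope. The difficulty lies in keeping these curves embedded.

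\begin{defns}\label{Good}
Let $S$ be a connected surface with $\bdry S=\bdry_iS\sqcup\bdry_eS$. A map
$$f\colon(S,\bdry_iS,\bdry_eS)\to(\bar M,K,\bdry\bar M)$$
is {\it essential} if it satisfies (E1)--(E3) with $B=K\cup\bdry\bar M$. Put $\hat S=f^{-1}(M)$ and $\hat f=f|_{\hat S}$.

The map $f$ is {\it good} if $f^{-1}(\bigcup R_j)$ consists of a collar of $\bdry_iS$ and of discs mapped homeomorphically to distinct meridian discs $\{t\}\times D^2$, and if $\hat f|_{\bdry\hat S}$ is an immersion with only transverse double points. By transversality, every map is homotopic to a good one. The components of $\bdry\hat S$ are then {\it exterior curves}, {\it collar curves} and {\it meridian curves}. Let $m(f)$ be the number of meridian curves. Let $i(f)$ and $e(f)$ be the numbers of double points on $\bigcup T_j$ and on $\bdry\bar M$, and put $c(f)=m(f)+i(f)+e(f)$.

A {\it competitor} of $f$ is an essential good map of $(S,\bdry_iS,\bdry_eS)$ which sends each component of $\bdry_iS$ to the same $K_j$ as $f$ does, with the same degree modulo the order of $K_j$ in $\pi_1(\bar M)$. If that order is infinite, the degrees are to be equal.
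\end{defns}

\begin{thm}\label{Main}
Let $f\colon(S,\bdry_iS,\bdry_eS)\to(\bar M,K,\bdry\bar M)$ be an essential good map.
\begin{enumerate}
\item[(1)] If $f$ minimizes $m$ among its competitors, then $\hat f$ is essential.
\item[(2)] If $f$ minimizes $c$ among its competitors, then $\hat f$ satisfies {\rm(E1)} and {\rm(E3)}, and any essential peripheral arc of $\hat S$ avoids the meridian curves and cuts a half-disc off $S$. There is no such arc, so that $\hat f$ is essential, provided that
\begin{enumerate}
\item[(a)] the components of $\bdry\bar M$ meeting $f(\bdry_eS)$ are $\pi_1$-injective, and
\item[(b)] either $\bdry_iS=\emptyset$, or $\pi_2(\bar M)=0$ and the cores meeting $f(\bdry_iS)$ have infinite order.
\end{enumerate}
\end{enumerate}
In both cases, each component of $\bdry_iS$ mapped to $K_j$ is parallel to a curve of $\bdry\hat S$ mapped to $T_j$, and the other curves mapped to $T_j$ are embedded meridians of $R_j$.
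\end{thm}

Oertel's statement \cite[Theorem 1.5]{Oertel} is that $\hat f$ is essential whenever $f$ minimizes $c$ among the essential good maps homotopic to it on $\bdry_iS$. Competitors are homotopic to $f$ on $\bdry_iS$ in $\bar M$, and even in $K$ when the cores involved have infinite order. So his statement is (2) without the provisos. We do not prove it in that literal form, because it is false, whether the homotopy is taken in $K$ or in $\bar M$.

\begin{ex}\label{Hopf}
Let $K$ be the Hopf link in $S^3$ and let $S$ be a disc. Every good map sending $\bdry S$ to $K_1$ with degree 2 is essential, but none has $\hat f$ essential. Thus degrees cannot be held fixed on a core of finite order.
\end{ex}

\begin{ex}\label{Clasp}
There is an essential good map $f$ of an annulus which minimizes $c$ among all good maps homotopic to it in $\bar M$ on $\bdry_iS$, and for which $\hat f$ is not essential. Thus proviso (a) cannot be dropped.
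\end{ex}

The trouble is that discarding a half-disc, as in Cases 3 and 6 of \cite{Oertel}, may change a degree, and may raise $i+e$ while lowering $m$. Part (1) is the repaired theorem: it has Oertel's conclusion, with no restriction on $M$, the filling or $S$. We do not know whether (b) can be dropped from (2).

One convention also differs. In \cite{Oertel}, a disc whose boundary is trivial in $\bdry\bar M$ may count as essential, when $\pi_2(\bar M)\ne0$. We exclude such discs. If one misses $K$ the conclusion is trivial, and if it meets $K$ the conclusion fails, since $\bdry S$ is null-homotopic in $M$.

Oertel's proof zips branch points along double curves, performs the resulting surgeries, and follows their effect on the part of the surface near the solid tori. We replace this by one lemma which involves no surgery: an odd number of double points on the boundary forces a simple arc with null-homotopic image. A $\bdry$-compression at a meridian curve changes the parity of that number, and the resulting arc gives a contradiction.

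Several ingredients are borrowed. Counting branch points modulo 2 goes back to Whitney \cite{Whitney}. The move in Lemma \ref{Parity} is one of Roseman's \cite{Roseman}, and is a single step of the zipping used in \cite{Gabai} and \cite{Oertel}. Lemmas \ref{Easy} and \ref{Half} are the easy cases of \cite{Oertel}, with relatives in \cite{Agol} and \cite{Lackenby}. The observation that the hard cases create a branch point, and the idea of choosing a simplest compressing arc, are Oertel's.

\section{Proof of Main Theorem}

Let $h\colon(F,\bdry F)\to(M,\bdry M)$ be a map of a surface, not necessarily connected, such that $h|_{\bdry F}$ is an immersion with only transverse double points. Call these points {\it crossings}. A {\it null arc} is an arc in $F$ which joins the two preimages of a crossing and whose image is a null-homotopic loop in $M$. Null arcs are peripheral.

\begin{lemma}\label{Parity}
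If $h$ has an odd number of crossings, then it has a null arc.
\end{lemma}

\begin{proof}
By Whitney's theorem \cite{Whitney}, $h$ is homotopic rel $\bdry F$ to a generic map. This is a map whose only singularities are transverse double curves, isolated triple points, and isolated branch points modelled on $(s,t)\mapsto(st,s,t^2)$. Choose one with the fewest triple points. Apart from circles, its singular set in $M$ is a finite graph, in which triple points have valence 6, and branch points and crossings have valence 1. Hence the number of branch points is odd.

No edge joins a branch point to a triple point. Near such an edge the image would consist of the model above, whose double curve is the positive $z$-axis, and a third sheet $z=1$. Push a finger of the third sheet down the axis, past the origin. The displaced disc misses the double curve, so one triple point has gone and none has been created.

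An edge starting at a branch point therefore ends at another branch point or at a crossing. By parity, one of them ends at a crossing. Its preimage is an embedded arc which the map folds in half, and this is a null arc.
\end{proof}

From now on $f$ is an essential good map, and peripheral and null arcs are those of $\hat f$. Call $f$ {\it minimal} if it minimizes either $m$ or $c$ among its competitors. Ignoring the collar, we view $S$ as $\hat S$ with discs attached along the meridian curves. When we alter $\hat f$, it is understood that the collar and the discs are restored by coning in the solid tori. The {\it class} of a curve mapped to $T_j$ is its class in $H_1(T_j)=\pi_1(T_j)$.

Let $\beta$ be a peripheral arc with ends on $T=T_j$. Let $P$ be a regular neighborhood of the union of $\beta$ and the boundary curves that it meets. Then $P$ is a pair of pants, and after a homotopy rel $\bdry\hat S$ we have $\hat f(P)\subset T$. Let $F$ be the closure of $\hat S-P$, and orient $\Gamma=F\cap P$ as part of $\bdry F$. Thus $\Gamma$ is one curve or two, it is homologous in $T$ to $P\cap\bdry\hat S$, and we may move it by any homotopy in $T$.

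\begin{lemma}\label{Easy}
If $f$ is minimal, then
\begin{enumerate}
\item[(R1)] $\hat f$ is incompressible;
\item[(R2)] no peripheral arc joins two meridian curves of opposite classes;
\item[(R3)] no peripheral arc joins a meridian curve to a collar curve.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each failure gives a competitor with smaller $m$ and smaller $c$.

(R1) An essential loop of $\hat S$ which is null-homotopic in $M$ bounds a disc $D\subset S$, by (E1), and $D$ contains a meridian disc. Redefine $f$ on $D$ to be a null-homotopy in $M$. The new map is essential, since loops and arcs can be isotoped off $D$. If $S$ is a sphere there are two choices of $D$. The resulting spheres add up to $f$ in $\pi_2(\bar M)$, so one of them is essential.

(R2) Here $\Gamma$ is null-homotopic in $T$, and bounds a disc in $S$ made of $P$ and two meridian discs. Replace $f$ on this disc by a null-homotopy in $T$, pushed into $M$. Since $\pi_2(R_j)=0$, this changes $f$ by a homotopy.

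(R3) The collar curve has non-zero degree in $R_j$, so it crosses the meridian curve. Then $\Gamma$ is homotopic in $T$ to the curve obtained from these two by smoothing one such crossing, respecting orientations. Take this as the new collar curve, with $F$ in place of $\hat S$. The new map is homotopic to $f$, and $m$ and $i$ have each dropped by one.
\end{proof}

\begin{lemma}\label{Half}
A peripheral arc $\beta$ with no end on a meridian curve cuts off a half-disc $H\subset S$, and discarding $H$ gives a competitor $g$. The meridian discs of $g$ are those of $f$ outside $H$. If $\beta$ is a null arc, then $c(g)<c(f)$.
\end{lemma}

\begin{proof}
The arc $\beta$, extended across the collar if necessary, is homotopic into $K\cup\bdry\bar M$. So $H$ exists by (E2). Homotope $\beta$ to a path $a$ in $\bdry M$, and let $g$ be the resulting map on the closure of $S-H$, made good. The boundary arc $b=H\cap\bdry S$ has been replaced by $a$. The loop $a\cup b$ is null-homotopic in $\bar M$, so a degree on $K_j$ can change only by a multiple of the order of $K_j$.

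Loops and arcs can be isotoped off $H$, so $g$ satisfies (E1) and (E2), and hence (E3) unless $S$ is a disc. If $S$ is a disc, either side of $\beta$ can serve as $H$. The two resulting boundary curves have product $f|_{\bdry S}$, so one choice satisfies (E3).

If $\beta$ is a null arc, take $a$ constant. Then a subloop of a boundary curve is simply deleted, and at least one crossing disappears.
\end{proof}

\begin{lemma}\label{Key}
If $f$ is minimal and $\hat f$ has no null arc, then no essential peripheral arc has an end on a meridian curve.
\end{lemma}

\begin{proof}
Suppose that $\beta$ is such an arc. By (R3), both its ends are on meridian curves. Give each $T_j$ a flat metric, and write $|u|$ for the length of a class $u$. Choose $\beta$, and the homotopy of $P$ into $T$, as follows.
\begin{enumerate}
\item[(A)] If possible, $\beta$ joins two different meridian curves. By (R2) they have the same class $\mu$, so $\Gamma$ is a single curve of class $2\mu$.
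\item[(B)] Otherwise $\beta$ joins a meridian curve, of class $\mu$, to itself. Then $\Gamma=\gamma_1\cup\gamma_2$, with classes $u$ and $v$ such that $u+v=\mu$. Make $|u|+|v|$ as small as possible. Since $\beta$ is essential, neither $\gamma_1$ nor $\gamma_2$ bounds a disc in $\hat S$. So $u,v\neq0$ by (R1).
\end{enumerate}

Now straighten $\Gamma$. A curve whose class is $d$ times a primitive class is drawn as a $d$-fold spiral about a simple closed geodesic. It has $d-1$ crossings, each of which divides it into two loops whose classes are positive multiples of that primitive class. In (A) we keep $\Gamma$ disjoint from the meridian curves. In (B) the two curves cross each other $|u\cdot v|$ times.

The number of crossings of $\Gamma$ with itself is odd. In (A) it is 1. In (B), write $u=n\lambda+q\mu$ in a basis $\lambda,\mu$ of $H_1(T)$. The number is then
$$|n|+\gcd(n,q)+\gcd(n,1-q)-2.$$
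If $n$ is odd, both gcd's are odd. If $n$ is even, exactly one of them is. In either case the total is odd.

The meridian curves in $P$ have no crossings among themselves. Being homologous to $\Gamma$, they cross the other curves of $\bdry\hat S$ as often as $\Gamma$ does, modulo 2. By Lemma \ref{Parity}, $\hat f$ has an even number of crossings. Therefore $\hat f|_F$ has an odd number, and by Lemma \ref{Parity} again it has a null arc $\alpha$. This is not a null arc of $\hat f$, so one of its ends lies on $\Gamma$.

Let $Q$ be the union of $P$ with a regular neighborhood of $\alpha$ and of the curve of $\bdry\hat S$ that $\alpha$ meets, if there is one. After a homotopy rel $P\cup\bdry\hat S$, the arc $\alpha$ is mapped to a point and $Q$ is mapped into $T$. In particular, every arc of $\hat S$ lying in $Q$ is peripheral. There are three places where the other end of $\alpha$ can be.

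\medskip
\noindent{\it Case 1. It lies on a curve $\delta$ of $\bdry\hat S$.} Then $Q$ contains an arc from a meridian curve in $P$ to $\delta$. By (R3), $\delta$ is a meridian curve, so our choice of $\beta$ was (A). But in (A) the curve $\Gamma$ does not cross $\delta$.

\medskip
\noindent{\it Case 2. It lies on the other component of $\Gamma$.} Then $Q$ contains a once-punctured torus, whose boundary is null-homologous in $T$ and hence null-homotopic. This loop is essential in $\hat S$, having genus on one side and a meridian curve on the other. That contradicts (R1).

\medskip
\noindent{\it Case 3. It lies on the same component $\gamma$ of $\Gamma$.} Then $Q$ is a four-holed sphere, in which $\gamma$ is replaced by two curves $\gamma'$ and $\gamma''$. Their classes $u'$ and $u''$ are positive multiples of one primitive class, and add up to the class of $\gamma$.

In (A) we have $u'=u''=\mu$. Take a loop in $Q$ separating $\gamma'$ and one meridian curve from $\gamma''$ and the other. Its class is $\mu-\mu=0$. It is essential in $\hat S$, having a meridian curve on each side. Again this contradicts (R1).

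In (B), say $\gamma=\gamma_1$. The curves $\gamma'$ and $\gamma''$ do not both bound discs in $\hat S$, or $\gamma_1$ would bound one. Say $\gamma'$ does not. Let $\beta'\subset Q$ be an arc from the meridian curve to itself which separates $\gamma'$ from $\gamma''\cup\gamma_2$. It is peripheral. It is also essential, since a half-disc cut off by it would contain $\gamma'$ or $\gamma_2$. Its two classes are $u'$ and $u''+v$, and
$$|u'|+|u''+v|\le|u'|+|u''|+|v|=|u|+|v|.$$
Equality would make $u$ and $v$ positive multiples of one class, which is impossible because $u+v=\mu$ is primitive. This contradicts the choice of $\beta$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{Main})]
The description of $\bdry\hat S$ holds for every good map. Condition (E3) for $\hat f$ follows from (E3) for $f$, and (E1) is (R1). Only (E2) remains. Note that a null arc has no end on a meridian curve, by (R3) and because the meridian curves are disjoint and embedded. So Lemma \ref{Half} applies to every null arc.

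\medskip
(1) Since $m(f)$ is minimal, no half-disc in Lemma \ref{Half} contains a meridian disc. Hence an essential peripheral arc $\beta$, if there is one, has an end on a meridian curve, and then both ends by (R3). Among the competitors which minimize $m$ and have such an arc, let $f$ have least $c$. If $\hat f$ had a null arc, we could isotope $\beta$ off the corresponding half-disc and then discard that half-disc. This would keep $m$ and $\beta$, and lower $c$. So there is no null arc, contrary to Lemma \ref{Key}.

\medskip
(2) Since $c(f)$ is minimal, Lemma \ref{Half} shows that there is no null arc. Lemmas \ref{Key} and \ref{Half} now give the first assertion.

Assume (a) and (b), and suppose that $\beta$ is an essential peripheral arc. Let $H$, $a$, $b$ and $g$ be as in Lemma \ref{Half}. Then $H$ contains a meridian disc, so $m(g)<m(f)$. The loop $\omega=a\cup b$ in $\bdry M$ is null-homotopic in $\bar M$. If it lies in $\bdry\bar M$, it is null-homotopic there by (a). Then a loop parallel to $\bdry H$ violates (R1).

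So $\omega$ lies in some $T_j$. As $K_j$ has infinite order, the class of $\omega$ is a multiple $q\mu$ of the meridian. Form a sphere from $H$, the homotopy of $\beta$ to $a$, and a disc in $R_j$ bounded by $\omega$. Lift it to the universal cover of $\bar M$. The last disc has intersection number $\pm q$ with a properly embedded line covering $K_j$. The whole sphere has intersection number $0$ with this line, since $\pi_2(\bar M)=0$. Hence $H$ contains at least $|q|$ meridian discs of $R_j$.

The class of the new collar curve of $g$ differs from that of the old one by $\pm q\mu$. We may therefore draw it by joining $|q|$ of the discarded meridian curves, suitably oriented, to the old curve, smoothing one crossing with each. This creates no crossings, so $c(g)<c(f)$, a contradiction.
\end{proof}

\section{Proofs of Other Results}

\begin{proof}[Proof (Propositions \ref{Closed} and \ref{Disc})]
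For the first, start with the given map. For the second, start with a null-homotopy of a non-zero power of $K_1$, which is an essential map of a disc with $\bdry S=\bdry_iS$. Make the map good, pass to a competitor minimizing $m$, and apply Theorem \ref{Main}(1).
\end{proof}

\begin{proof}[Proof (Example \ref{Hopf})]
The linking number of $f(\bdry S)$ with $K_2$ is $\pm2$, so at least two meridian curves are mapped to $T_2$. An arc joining them is essential. It is peripheral because $M\cong T_2\times[0,1]$.
\end{proof}

\begin{proof}[Proof (Example \ref{Clasp})]
Start with a circle running east to west on a torus $\Sigma$. Push a finger out of it northwards, once around $\Sigma$, until the tip crosses the circle beside the base of the finger. The resulting curve $\delta$ has two double points, which are the corners of a bigon. Let $D$ be a small disc inside the bigon, with center $z$. In the cyclic cover of $\Sigma$ which unwraps the north--south direction, a lift of $z$ lies south of one lift of $\delta$ but north of the next. This persists under homotopy in $\Sigma-z$, so $\delta$ is not homotopic in $\Sigma-z$ to a simple curve.

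Regard $[0,1]$ as an arc of $S^1$, and put
$$\bar M=(\Sigma\times[0,1])\cup(D\times S^1),\qquad K_2=z\times S^1.$$
Let $K_1\subset\Sigma\times(0,1)$ be the knot with diagram $\delta$ whose two crossings form a clasp. Let $f$ be the annulus which drops vertically from $K_1$ towards $\Sigma\times0$ and, just before arriving, withdraws the fingertip across $z$ so as to remove the bigon. It is essential, since its core is non-trivial in $H_1(\bar M)$. Its interior meets $K_1$ twice and $K_2$ once, so $(m,i,e)=(3,2,0)$ and $c(f)=5$. The track of the fingertip is a half-disc meeting $K_2$ once. Its frontier is essential in $\hat S$, and is peripheral because it can be dropped vertically to $\Sigma\times0$. So $\hat f$ is not essential.

Now let $g$ be any good map of the annulus homotopic to $f$ in $\bar M$ on $\bdry_iS$. By homology, $g$ sends $\bdry_iS$ to $K_1$ with degree one. In the cyclic cover of $\bar M$ which unwraps the north--south direction, $K_1$ lifts to a chain of circles $L_n$. Lift $f$ and $g$ so that $\bdry_iS$ goes to $L_0$. Their difference is a compact 2-cycle relative to the boundary. Its intersection number with $L_n$ is independent of $n$, since the $L_n$ are homologous, and so is zero. The lift of $f$ meets each of $L_1$ and $L_{-1}$ once. Hence $g$ has at least two meridian curves on $T_1$, and each crosses the collar curve. Thus $c(g)\ge5$, unless $g$ misses $K_2$ and $g(\bdry_eS)$ is simple.

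Suppose that this happens. The group $\pi_1(\bar M-K_2)$ is an HNN extension of $\pi_1(\Sigma-z)$ along $\langle\bdry D\rangle$, and $\bdry\bar M$ consists of two copies of $\Sigma-D$ joined by a tube. A simple curve in $\bdry\bar M$ which cannot be isotoped off the tube spells a cyclically reduced word involving the stable letter. Such a word is not conjugate into the base group \cite[IV.2]{LS}, whereas $g(\bdry_eS)$ is homotopic to $K_1$ in $\bar M-K_2$. So $g(\bdry_eS)$ can be isotoped into one copy of $\Sigma-D$. Projecting to $\Sigma-z$, we find that $\delta$ is homotopic there to a simple curve, a contradiction. Hence $c(f)$ is minimal.
\end{proof}

\end{document}
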